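\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fh}{\mathbb{F}^{h}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fX}{\mathfrak X}
\newcommand{\St}{\mathsf S}
\newcommand{\sot}{\mathbin{\tilde{\otimes}}}
\newcommand{\fin}{\mathcal{F}in}
\newcommand{\EG}{\underline{E}G}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
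\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title[Stable coefficients for Haagerup groups]{Stable coefficients and algebraic $K$-theory for groups with the Haagerup property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Corti\~nas and Tartaglia states that Haagerup groups satisfy the $K$-theoretic Farrell-Jones conjecture with coefficients that are stable under compact operators. We give a short argument which needs neither asymptotic morphisms nor Clifford algebras, but which does not reach the theorem at full strength. It is unconditional, for all such coefficients, if the group has finite asymptotic dimension, a finite dimensional classifying space for proper actions, and finite subgroups of bounded order. For a general Haagerup group it depends on one vanishing statement that we cannot prove. The original proof relies on a vanishing statement for the same kind of algebra, and we show that this does not follow from the properties invoked there.
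\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a countable discrete group and $R$ a $K$-excisive ring on which $G$ acts. The construction of Davis and L\"uck \cite{dl} gives a homology theory $H^G(-,K(R))$ on $G$-simplicial sets, or \emph{$G$-spaces}, whose value at $G/H$ is the nonconnective $K$-theory of the algebraic crossed product $R\rtimes H$. A \emph{$\fin$-equivalence} is an equivariant map which restricts to a weak equivalence on the fixed points of every finite subgroup. Following \cite{ce}, we say that $R$ satisfies the \emph{strong isomorphism conjecture} if $H^G(-,K(R))$ turns $\fin$-equivalences into weak equivalences. This implies the Farrell-Jones conjecture with coefficients in $R$. Our coefficient rings are
\begin{equation}\label{coef}
\St(B)=I\otimes(B\sot\cK).
\end{equation}
Here $I$ is a $K$-excisive $G$-ring, $B$ is a $G$-$C^*$-algebra or a bornolocal one (see Section \ref{sec:homo}), and $\cK$ is the algebra of compact operators on $\ell^2(\N)$ with trivial action. The symbols $\otimes$ and $\sot$ denote the tensor product over $\Z$ and the spatial tensor product.

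Recall that $G$ has the \emph{Haagerup property} if it acts metrically properly by affine isometries on a Hilbert space. The main theorem of Corti\~nas and Tartaglia \cite[Theorem 7.1]{ct} states that for such $G$ every ring \eqref{coef} satisfies the strong isomorphism conjecture.

\emph{Our aim was a simpler proof of that theorem at full strength, and we fall short of it.} The obstacle is a step at the end of \cite[Section 4.3]{ct}, which we can neither justify nor avoid in general. We prove two results instead. The first is unconditional and allows all the coefficients of \cite{ct} (see Theorem \ref{thm:main1}).

\begin{thm}\label{thm:intro1}
Let $G$ have the Haagerup property. Assume that $G$ has finite asymptotic dimension, that the classifying space for proper actions $\EG$ has a finite dimensional $G$-$CW$-model, and that the orders of the finite subgroups of $G$ are bounded. Then every ring \eqref{coef} satisfies the strong isomorphism conjecture.
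\end{thm}

For instance, the theorem applies to groups with finite subgroups of bounded order which act metrically properly, not necessarily cocompactly, on a finite dimensional CAT(0) cube complex (\cite{nr}, \cite{wri}). It does not apply to Thompson's group $F$ or to Grigorchuk's group.

The second result concerns all Haagerup groups. Higson and Kasparov \cite{hk} showed that $\C$ is a retract in $KK^G$ of a $C^*$-algebra $P$ which is proper over some space $\fX$. Put $D=P\sot B\sot\cK$, let $D_c=C_c(\fX)D$ be its compactly supported part, and let
\begin{equation}\label{theN}
N=\{a\in C_0[1,\infty)\sot D:\ a(t)\in D_c\text{ for every }t\}.
\end{equation}

\begin{thm}\label{thm:intro2}
Let $G$ have the Haagerup property. If $I\otimes N$ satisfies the strong isomorphism conjecture, in particular if $H^G(-,K(I\otimes N))$ vanishes, then $\St(B)$ satisfies it too.
\end{thm}

This is Theorem \ref{thm:main2}. When $B$ is a $C^*$-algebra, the vanishing of $H^G(-,K(I\otimes N))$ is a special case of the step of \cite{ct} mentioned above. A reader who grants that step therefore obtains a short proof of the main theorem as stated in the introduction of \cite{ct}, from Sections \ref{sec:homo} and \ref{sec:proper} and Lemma \ref{lem:onto}. However, Example \ref{ex:formal} shows that excision, homotopy invariance and stability, which are the properties invoked in \cite{ct}, do not force a functor to vanish on $N$. We have no counterexample to the step for algebraic $K$-theory, nor to the theorem.

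The closest earlier work is \cite{ct}. Like its authors, we take the theorem of Higson and Kasparov as given. Proposition \ref{prop:stable}, which we reprove, is theirs; it rests on Higson's homotopy invariance theorem \cite{hig} and an argument of Rosenberg \cite{ros}. There are two simplifications. The universal property of $KK^G$ (\cite{tho}, \cite{mey}) replaces the work with asymptotic morphisms and the dual Dirac element in Sections 4 and 5 of \cite{ct}. An elementary lemma on ideals replaces the geometry of Hilbert space in their Section 6. The filtration in that lemma is modelled on the one Cuntz uses for noncommutative simplicial complexes \cite{cu}, and Corollary \ref{cor:compact} is a variant of a theorem of Corti\~nas and Ellis \cite{ce}. Mayer-Vietoris arguments over a sequence of covers of growing scale are familiar from injectivity theorems for assembly maps (\cite{yu}, \cite{bar}, \cite{br}, \cite{rty}), and Section \ref{sec:asdim} adapts that idea.

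The paper is arranged as follows. Section \ref{sec:homo} reduces the problem to the coefficients $I\otimes D$. Section \ref{sec:proper} settles the case of $I\otimes D_c$. Section \ref{sec:asdim} treats $I\otimes D$ directly under the hypotheses of Theorem \ref{thm:intro1}. Section \ref{sec:paths} compares $D_c$ with $D$ in general and discusses the step of \cite{ct}. The theorems are deduced in Section \ref{sec:main}.

\section{Equivariant homology}\label{sec:homo}

\subsection{Conventions and quoted results}

Rings need not have a unit. A \emph{bornolocal $C^*$-algebra} \cite{ct} is a normed $*$-algebra given as the union of a filtering family of $C^*$-subalgebras, its \emph{bornology}. Morphisms, including those by which $G$ acts, must send each member of the bornology into some member. The spatial tensor product of two such algebras is the union of the spatial tensor products of the members.

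Let $E$ be either $K$ or Weibel's homotopy $K$-theory $KH$ \cite{wei}. When $E=K$, all rings are required to be $K$-excisive; when $E=KH$ they are arbitrary. We use the following facts, for which see \cite[Sections 3--5]{ce} and \cite{wei} unless indicated otherwise.

\begin{itemize}
\item[(H1)] There is an equivalence $H^G(G/H,E(R))\simeq E(R\rtimes H)$, natural in $R$ and compatible with $K\to KH$. A map of coefficients, or the map $K\to KH$, which induces an equivalence on every orbit $G/H$ does so on every $G$-space.
\item[(H2)] The functor $H^G(X,E(-))$ takes short exact sequences to homotopy fibration sequences and commutes with filtering colimits. The functor $E$ inverts corner inclusions of matrix rings, and $KH$ vanishes on nilpotent rings.
\item[(H3)] Let $Z$ be a $G$-set with finite stabilizers, and let $R=\bigoplus_{z\in Z}R_z$ be a direct sum of rings with $gR_z=R_{gz}$. Then $H^G(-,KH(R))$ inverts $\fin$-equivalences \cite[Theorem 1.4]{ce}.
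\item[(H4)] $C^*$-algebras are $K$-excisive \cite[Corollary 10.4]{sw}. The class of $K$-excisive rings is closed under filtering colimits, crossed products, and tensor products in which one factor is flat over $\Z$ \cite[Appendix]{ce}.
\end{itemize}

A separable $G$-$C^*$-algebra $P$ is \emph{proper} over $\fX$ if $\fX$ is a second countable, locally compact Hausdorff space with a proper $G$-action, and $C_0(\fX)$ acts on $P$ equivariantly and nondegenerately by central multipliers. A functor on $G$-$C^*$-algebras is \emph{$G$-stable} if it inverts $\fA\sot\cK(\cH_1)\to\fA\sot\cK(\cH_1\oplus\cH_2)$ for all $\fA$ and all nonzero separable $G$-Hilbert spaces $\cH_1,\cH_2$. We quote three theorems on $C^*$-algebras.

\begin{itemize}
\item[(C1)] A split exact, stable functor from $C^*$-algebras to abelian groups is homotopy invariant \cite[Theorem 3.2.2]{hig}.
\item[(C2)] A split exact, $G$-stable, homotopy invariant functor from separable $G$-$C^*$-algebras to abelian groups factors through $KK^G$ (\cite{tho}, \cite[Theorem 6.6]{mey}).
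\item[(C3)] If $G$ has the Haagerup property, the identity of $\C$ in $KK^G$ factors through a proper algebra (\cite[Section 8]{hk}; see also \cite[Chapter 8]{nis}).
\end{itemize}

For the rest of the paper, fix a $K$-excisive $G$-ring $I$ and a $\fin$-equivalence $X\to Y$. Write $\F(R)$ for the homotopy cofiber of
\[
H^G(X,K(R))\to H^G(Y,K(R)),
\]
and $\Fh(R)$ for the corresponding cofiber with $KH$ in place of $K$. Homotopy groups are indicated by a subscript. The goal is to prove that $\F(\St(B))\simeq *$.

\subsection{Stable coefficients}

\begin{prop}\label{prop:stable}
Let $B$ be a $G$-bornolocal $C^*$-algebra.
\begin{itemize}
\item[i)] The functors $\fA\mapsto\F_n(\St(\fA\sot B))$, $n\in\Z$, on $G$-$C^*$-algebras are split exact, $G$-stable and homotopy invariant.
\item[ii)] The map $\F(\St(B))\to\Fh(\St(B))$ is a weak equivalence.
\end{itemize}
\end{prop}
\begin{proof}
The rings in question are $K$-excisive by (H4). By (H1) it suffices to prove the corresponding statements for $K(\St(-)\rtimes H)$, where $H$ is a subgroup of $G$.

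Split exactness follows from (H2), since tensor products and filtering unions preserve split exact sequences. Let $u$ be a unitary representation of $G$ on $\cH$. The rule $T\rtimes h\mapsto Tu_h\rtimes h$, with the identity on the other tensor factors, identifies $\St(\fA\sot\cK(\cH)\sot B)\rtimes H$ with the same ring formed from the trivial action on $\cH$. This is compatible with $\cH_1\subset\cH_1\oplus\cH_2$, so in proving $G$-stability we may take the actions on the $\cH_i$ to be trivial. The inclusion $\cK(\cH_1)\sot\cK\to\cK(\cH_1\oplus\cH_2)\sot\cK$ is then isomorphic to the corner inclusion $\cK\to M_2\cK$, and (H2) applies. Homotopy invariance now follows from (C1), applied to
\[
\fC\mapsto K_n(\St(\fC\sot\fA\sot B)\rtimes H),
\]
where $\fC$ carries the trivial action. This proves i).

Put $R=\St(B)\rtimes H$ and $t=(t_1,\dots,t_m)$. Then $R[t]$ is obtained by replacing $I$ with the $K$-excisive ring $I[t]$. Let $s\in C[0,1]$ be the coordinate function, and consider the homomorphism
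\begin{gather*}
R[t]\to\bigl(I[t]\otimes(C[0,1]\sot B\sot\cK)\bigr)\rtimes H,\\
(xt^\alpha\otimes b)\rtimes h\mapsto(xt^\alpha\otimes s^{|\alpha|}b)\rtimes h .
\end{gather*}
At $s=1$ it is the identity, and at $s=0$ it is evaluation at $t=0$. By the homotopy invariance just proved, $K_*(R)\cong K_*(R[t])$ for every $m$. Hence $K(R)\simeq KH(R)$ by \cite[Proposition 1.5]{wei}.
\end{proof}

\begin{cor}\label{cor:retract}
If $G$ has the Haagerup property and $P$ is a proper algebra as in \textup{(C3)}, then $\F_*(\St(B))$ is a direct summand of $\F_*(\St(P\sot B))$.
\end{cor}
\begin{proof}
Apply (C2) to the functors of Proposition \ref{prop:stable} i).
\end{proof}

\section{Proper actions}\label{sec:proper}

\begin{lem}\label{lem:ideals}
Let $R$ be a $G$-ring and $J$ an ideal such that $R=\sum_{g\in G}gJ$. For a finite nonempty subset $\sigma\subset G$, put $J_\sigma=\bigcap_{g\in\sigma}gJ$. If there is an $m$ such that $J_\sigma=0$ whenever $|\sigma|=m$, then $\Fh(R)\simeq *$.
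\end{lem}
\begin{proof}
The ideals $R_p=\sum_{|\sigma|=p}J_\sigma$ are invariant, and
\[
R=R_1\supset R_2\supset\dots\supset R_m=0.
\]
By (H2) it suffices to show that $\Fh(R_p/R_{p+1})\simeq *$. If $\sigma\neq\tau$ both have $p$ elements, then $J_\sigma J_\tau\subset J_{\sigma\cup\tau}\subset R_{p+1}$. Hence addition is a surjective equivariant ring homomorphism
\[
W=\bigoplus_{|\sigma|=p}(J_\sigma+R_{p+1})/R_{p+1}\longrightarrow R_p/R_{p+1}.
\]
If $x=(x_\sigma)$ is in the kernel and $y$ is in the summand indexed by $\tau$, then $xy=x_\tau y=(\sum_\sigma x_\sigma)y=0$. So the kernel has square zero, and $\Fh(W)\simeq\Fh(R_p/R_{p+1})$ by (H1) and (H2). The stabilizer of a finite nonempty subset of $G$ is finite, so $\Fh(W)\simeq *$ by (H3).
\end{proof}

\begin{cor}\label{cor:compact}
Let $P$ be proper over $\fX$, let $D=P\sot B\sot\cK$ and $D_c=C_c(\fX)D$. Then $\F(I\otimes D_c)\simeq *$.
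\end{cor}
\begin{proof}
We have $I\otimes D_c=\St(P_c\sot B)$, where $P_c$ is the union of the closed ideals $\overline{C_0(U)P}$ over the precompact open sets $U\subset\fX$. By Proposition \ref{prop:stable} ii) we may therefore replace $\F$ by $\Fh$.

The ring $R=I\otimes D_c$ is the filtering union of the rings $\sum_g g(f)R$, with $f\in C_c(\fX)$. Given $f$, choose $e\in C_c(\fX)$ with $ef=f$. By properness there is an $m$ such that no point lies in $g\supp(e)$ for $m$ different elements $g$. If $|\sigma|=m$ and $a\in\bigcap_{g\in\sigma}g(f)R$, then $a=(\prod_{g\in\sigma}g(e))a=0$. Now apply Lemma \ref{lem:ideals} with $J=fR$, and pass to the colimit.
\end{proof}

We also need a version for graded rings. If $A=\bigoplus_{g\in G}A_g$ is a $G$-graded ring, its smash product \cite{cm} is the $G$-ring of finite matrices
\[
A^\#=\bigoplus_{a,b\in G}A_{a^{-1}b}\,e_{a,b},\qquad g(xe_{a,b})=xe_{ga,gb}.
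\]
Put $\Phi(A)=\Fh(A^\#)$. The functor $A\mapsto A^\#$ is exact and preserves filtering colimits. Thus $\Phi$ takes short exact sequences of graded rings to homotopy fibration sequences and commutes with filtering colimits.

\begin{lem}\label{lem:graded}
\begin{itemize}
\item[i)] If $\Lambda$ is a $G$-ring, then $\Phi(\Lambda\rtimes G)\simeq\Fh(\Lambda)$.
\item[ii)] If $A_g=0$ for all but finitely many $g$, then $\Phi(A)\simeq *$.
\end{itemize}
\end{lem}
\begin{proof}
For a $G$-set $W$, let $M_W\Lambda$ be the ring of finite matrices indexed by $W$, with the diagonal action. The rule $(\lambda\rtimes a^{-1}b)e_{a,b}\mapsto a(\lambda)e_{a,b}$ is an isomorphism of $G$-rings $(\Lambda\rtimes G)^\#\cong M_G\Lambda$. For each subgroup $H$, the rule $(\lambda e_{a,b})\rtimes h\mapsto(\lambda\rtimes h)e_{a,h^{-1}b}$ is an isomorphism $(M_W\Lambda)\rtimes H\cong M_W(\Lambda\rtimes H)$, compatible with inclusions of $G$-sets. By (H1) and (H2), $\Fh$ therefore inverts both maps in
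\[
\Lambda\to M_{G\sqcup\{*\}}\Lambda\leftarrow M_G\Lambda .
\]
This proves i).

For ii), let $T\ni 1$ be a finite set outside which $A_g=0$. The row $\rho=\bigoplus_bA_be_{1,b}$ is a right ideal of $A^\#$. So $J=\rho+A^\#\rho$ is an ideal, and its translates span $A^\#$. A matrix in $gJ$ can have a nonzero row with index $a$ only if $g\in aT$. Hence a nonzero matrix lies in $gJ$ for at most $|T|$ elements $g$, and Lemma \ref{lem:ideals} applies.
\end{proof}

\section{Finite asymptotic dimension}\label{sec:asdim}

In this section we assume that $G$ has asymptotic dimension at most $d_0$ and that its finite subgroups have order at most $q$. Put $d=q(d_0+1)-1$, and let $Z$ be a $G$-set with finite stabilizers. The first lemma is a bound on dynamic asymptotic dimension in the sense of \cite{gwy}.

\begin{lem}\label{lem:cover}
For every finite symmetric subset $S\ni 1$ of $G$ there is a cover $Z=U_0\cup\dots\cup U_d$ such that, for each $i$ and for $V=SU_i$, the set
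\begin{equation}\label{words}
\{s_1\cdots s_m:\ m\ge0,\ s_j\in S,\ V\cap s_1V\cap\dots\cap s_1\cdots s_mV\neq\emptyset\}
\end{equation}
is finite.
\end{lem}
\begin{proof}
Choose a proper length function on $G$. Give $G$ the metric $|xy^{-1}|$ and $Z$ the metric $\min\{|g|:gz=z'\}$, which is infinite between different orbits. An orbit map $G\to Gz$ does not increase distances, and the preimage of a ball of radius $r$ is a union of at most $q$ such balls. Take a uniformly bounded cover of $G$ in which each ball of radius $r$ meets at most $d_0+1$ members. Its images in the orbits form a uniformly bounded cover of $Z$ in which each such ball meets at most $d+1$ members. So $Z$ has asymptotic dimension at most $d$.

Now let $r=\max_{s\in S}|s|$. By the equivalence of the definitions of asymptotic dimension \cite{bd}, there are a number $\delta$ and a cover $Z=U_0\cup\dots\cup U_d$ such that each $U_i$ is a union of pieces of diameter at most $\delta$, at mutual distance greater than $3r$.

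Let $z$ belong to the intersection in \eqref{words}. The points $z_j=(s_1\cdots s_j)^{-1}z$ are within $r$ of $U_i$, and consecutive ones are within $r$ of each other. Hence they are all within $r$ of a single piece, and so within $\delta+2r$ of $z$. The partial products $s_1\cdots s_j$ thus take at most $M=q\cdot\#\{g:|g|\le\delta+2r\}$ values. Deleting the letters between repeated values shows that $s_1\cdots s_m\in S^M$.
\end{proof}

\begin{prop}\label{prop:mv}
Let $\Lambda$ be a $G$-ring with ideals $\Lambda_U$, for $U\subset Z$, such that $\Lambda_\emptyset=0$, $\Lambda_Z=\Lambda$, and
\[
\Lambda_{U\cup V}=\Lambda_U+\Lambda_V,\qquad \Lambda_{U\cap V}=\Lambda_U\cap\Lambda_V,\qquad g\Lambda_U=\Lambda_{gU}.
\]
Then $\Fh(\Lambda)\simeq *$.
\end{prop}
\begin{proof}
Exhaust $G$ by finite symmetric sets $1\in S_1\subset S_2\subset\cdots$, and let $U_0^n,\dots,U_d^n$ be the cover given by Lemma \ref{lem:cover} for $S_n$. Let $\alpha$ range over the nonempty subsets of $\{0,\dots,d\}$, and put
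\begin{gather*}
V_\alpha^{k,n}=\bigcap_{i\in\alpha}S_kU_i^n,\qquad
\cL=\colim_k\prod_{n\ge k}\Lambda,\qquad
\cL_\alpha=\colim_k\prod_{n\ge k}\Lambda_{V_\alpha^{k,n}}.
\end{gather*}
The transition maps forget a coordinate and include the remaining ones. Each $\cL_\alpha$ is an ideal of $\cL$. It is invariant because every $gS_k$ is contained in some $S_l$. Sums and intersections of these ideals correspond to unions and intersections of the sets $V_\alpha^{k,n}$. Hence $\cL_\alpha=\bigcap_{i\in\alpha}\cL_{\{i\}}$, we have $\cL=\sum_i\cL_{\{i\}}$, and the lattice generated by these ideals is distributive.

For graded ideals $J$ and $J'$ we have $(J+J')/J'\cong J/(J\cap J')$, so $\Phi$ takes the square formed by $J\cap J'$, $J$, $J'$ and $J+J'$ to a homotopy pushout. Induction on the number of ideals gives a weak equivalence
\begin{equation}\label{mv}
\hocolim_\alpha\Phi(\cL_\alpha\rtimes G)\to\Phi(\cL\rtimes G).
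\end{equation}

Put $R^k=(\prod_{n\ge k}\Lambda)\rtimes G$. Let $R^k_\alpha$ be the graded subring generated by the elements $(\lambda_n)\rtimes s$ with $s\in S_k$ and $\lambda_n\in\Lambda_{V_\alpha^{k,n}}$. These subrings decrease as $\alpha$ grows, and the map $R^k\to R^{k+1}$ sends $R^k_\alpha$ into $R^{k+1}_\alpha$. Moreover
\[
\colim_kR^k=\cL\rtimes G,\qquad\colim_kR^k_\alpha=\cL_\alpha\rtimes G .
\]
Thus \eqref{mv} is the filtering colimit of the maps
\begin{equation}\label{mvk}
\hocolim_\alpha\Phi(R^k_\alpha)\to\Phi(R^k).
\end{equation}

Let $\xi\in\Phi_*(\Lambda\rtimes G)$. It follows that for some $k$ the image of $\xi$ under the diagonal map $\Lambda\rtimes G\to R^k$ is in the image of \eqref{mvk} on homotopy groups. Projection onto the coordinate $n=k$ is left inverse to the diagonal, and maps $R_\alpha^k$ onto a graded subring $A_\alpha\subset\Lambda\rtimes G$. So $\xi$ comes from $\hocolim_\alpha\Phi(A_\alpha)$.

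Take $i\in\alpha$ and put $V=S_kU_i^k$. The ring $A_\alpha$ is generated by elements $\lambda\rtimes s$ with $\lambda\in\Lambda_V$ and $s\in S_k$. A product $(\lambda_1\rtimes s_1)\cdots(\lambda_m\rtimes s_m)$ of such elements has its coefficient in
\[
\Lambda_{V\cap s_1V\cap\dots\cap s_1\cdots s_{m-1}V}.
\]
It is therefore zero unless $s_1\cdots s_{m-1}$ belongs to the finite set \eqref{words}. So $A_\alpha$ lives in finitely many degrees, and $\Phi(A_\alpha)\simeq *$ by Lemma \ref{lem:graded} ii). Hence $\xi=0$, and Lemma \ref{lem:graded} i) finishes the proof.
\end{proof}

\begin{cor}\label{cor:proper}
Assume in addition that $\EG$ has a finite dimensional $G$-$CW$-model. If $P$ is proper over $\fX$, then $\F(\St(P\sot B))\simeq *$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:stable} ii) we may work with $\Fh$. The universal property of $\EG$ (see \cite[Sections 2 and 3]{lu}) gives an equivariant map from $\fX$ to the finite dimensional model. Let $O_k\subset\fX$ be the complement of the preimage of the $(k-1)$-skeleton. These are invariant open sets, $O_0=\fX$, and $O_k$ is empty for large $k$. The space $O_k\setminus O_{k+1}$ is the topological disjoint union of the preimages of the open $k$-cells. These cells form a $G$-set $Z$ with finite stabilizers.

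For $\fB$ in the bornology of $B$, put $\fD=P\sot\fB\sot\cK$ and $\fD_k=\overline{C_0(O_k)\fD}$. The unions $D_k=\bigcup_\fB\fD_k$ form a finite filtration of $D=P\sot B\sot\cK$ by invariant ideals. The algebra $C_0(O_k\setminus O_{k+1})$ acts nondegenerately on $\fD_k/\fD_{k+1}$ by central multipliers, and this action extends to bounded continuous functions. In particular, each $U\subset Z$ gives a central projection $\chi_U$, the characteristic function of the preimage of the cells in $U$.

These projections are compatible with enlarging $\fB$, and satisfy $g\chi_Ug^{-1}=\chi_{gU}$. So $\Lambda=I\otimes(D_k/D_{k+1})$ and $\Lambda_U=\chi_U\Lambda$ satisfy the hypotheses of Proposition \ref{prop:mv}, and $\Fh(\Lambda)\simeq *$. Since $I\otimes-$ is exact on $\Q$-vector spaces, (H2) gives $\Fh(I\otimes D)\simeq *$.
\end{proof}

\section{Paths of compactly supported elements}\label{sec:paths}

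We return to an arbitrary countable group $G$. Let $P$ be proper over $\fX$, and let $D$, $D_c$ and $N$ be as in \eqref{theN}.

\subsection{Comparing $D_c$ with $D$}

\begin{lem}\label{lem:onto}
If $\F(I\otimes N)\simeq *$, then $\F_*(I\otimes D_c)\to\F_*(I\otimes D)$ is surjective.
\end{lem}
\begin{proof}
Consider the $G$-algebra
\[
L=\{a\in C[1,\infty]\sot D:\ a(t)\in D_c\text{ for }t<\infty\}.
\]
It is bornolocal, being the filtering union of the $C^*$-algebras
\[
\{a\in C([1,\infty],\fD):\ \kappa(t)a(t)=a(t)\text{ for }t<\infty\}.
\]
Here $\fD$ runs over the bornology of $D$, and $\kappa$ over all functions from $[1,\infty)$ to the real-valued elements of $C_c(\fX)$. Give $N\subset L$ the induced bornology.

Choose a norm continuous approximate unit $(f_t)_{t\ge1}$ for $C_0(\fX)$ with $f_t\in C_c(\fX)$. For $x\in D$, the path $t\mapsto f_tx$ defines an element of $L$ with value $x$ at $\infty$. Hence
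\[
0\to N\to L\xrightarrow{\ \ev_\infty\ }D\to0
\]
is exact. By (H2), (H4) and the hypothesis, $\ev_\infty$ induces an isomorphism $\F_*(I\otimes L)\to\F_*(I\otimes D)$. The maps $\ev_1,\ev_\infty:L\to D$ are restrictions of the evaluation maps of $C[1,\infty]\sot D$. By Proposition \ref{prop:stable} i), they induce the same homomorphism. Finally, $\ev_1$ factors through $D_c$.
\end{proof}

\subsection{The corresponding step of Corti\~nas and Tartaglia}\label{subsec:step}

We refer to the arXiv version of \cite{ct}. For a bornolocal algebra $A$, its authors set $Q(A)=C_b([1,\infty),A)/C_0([1,\infty),A)$, where $C_b$ consists of the bounded norm continuous functions. At the end of their Section 4.3 they assert that for $A=A'\sot\cK$ the map
\begin{equation}\label{step}
H^G\bigl(X,K(I\otimes C_b([1,\infty),A))\bigr)\to H^G\bigl(X,K(I\otimes Q(A))\bigr)
\end{equation}
is a weak equivalence. The justification is excision together with their version of Proposition \ref{prop:stable}. The assertion is needed in their Section 5, to apply the homology theory to the compactly supported Bott map $\hat\beta_c:C_c(\R)\to Q(\mathcal A_c(V))$. However, $C_0([1,\infty),A)$ has two possible meanings.

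\emph{First meaning: $C_0[1,\infty)\sot A$.} Each function then takes its values in a single member of the bornology. This algebra is contractible as a bornolocal algebra, so its homology vanishes. But $\hat\beta_c$ is not equivariant modulo this algebra. Indeed, let $f\in C_c(\R)$ be even and nonzero, and let $g\cdot0\neq0$ in the Euclidean space $V$. Then $g\hat\beta_c(f)-\hat\beta_c(f)$ is represented by the path of functions on $\R\times V$
\[
t\mapsto f\Bigl(\tfrac1t\sqrt{x^2+\|v-g\cdot0\|^2}\Bigr)-f\Bigl(\tfrac1t\sqrt{x^2+\|v\|^2}\Bigr).
\]
The norms tend to zero, but the radii of the supports grow linearly with $t$. The path therefore lies in no single member of the bornology.

\emph{Second meaning: all norm continuous functions whose norm tends to zero.} Now $\hat\beta_c$ is equivariant. If $B$ is a $C^*$-algebra and $A=D_c$, this algebra is exactly $N$. By excision, \eqref{step} is then a weak equivalence if and only if $H^G(X,K(I\otimes N))\simeq *$. But the usual contraction $a\mapsto a(t/s)$, $s\in[0,1]$, is not a bornolocal homotopy of $N$. For fixed $t$, the supports of the elements $a(t/s)$ need not stay in one compact set.

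The next example shows that no other argument from the same formal properties can prove the vanishing.

\begin{ex}\label{ex:formal}
Take $G=1$, $\fX=\N$, $P=c_0(\N)$ and $B=\C$. For a bornolocal algebra $A$, put
\[
\Psi(A)=\hocolim_{\fA}\ \prod_{\N}\Ktop(\fA),
\]
where $\fA$ runs over the bornology. This functor is excisive, homotopy invariant and stable, and it commutes with filtering unions. If $\Psi(N)$ were contractible, the proof of Lemma \ref{lem:onto} would show that $\Psi_0(D_c)\to\Psi_0(D)$ is onto. But this map is the inclusion
\[
\bigcup_k\prod_\N\Z^k\subset\prod_\N\bigoplus_\N\Z,
\]
which misses the sequence of basis vectors. Hence $\Psi(N)$ is not contractible.
\end{ex}

\begin{rem}
For the same data, the proof of Lemma \ref{lem:onto} shows that \eqref{step}, with the second meaning, would make
\[
\bigoplus_\N K_*(I\otimes\cK)\to K_*(I\otimes c_0(\N,\cK))
\]
surjective for every $K$-excisive ring $I$. This is continuity with respect to a completed direct sum, whereas algebraic $K$-theory commutes a priori only with algebraic colimits. We do not know whether it holds.
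\end{rem}

\section{Main results}\label{sec:main}

In this section $G$ is a countable discrete group with the Haagerup property, $I$ is a $K$-excisive $G$-ring, and $B$ is a $G$-bornolocal $C^*$-algebra. Let $P$ be a proper algebra as in (C3).

\begin{thm}\label{thm:main1}
Assume that $G$ has finite asymptotic dimension, that $\EG$ has a finite dimensional $G$-$CW$-model, and that the finite subgroups of $G$ have bounded order. Then $H^G(-,K(I\otimes(B\sot\cK)))$ takes $\fin$-equivalences to weak equivalences.
\end{thm}
\begin{proof}
For any $\fin$-equivalence $X\to Y$, Corollary \ref{cor:retract} makes $\F_*(\St(B))$ a direct summand of $\F_*(\St(P\sot B))$. The latter is zero by Corollary \ref{cor:proper}.
\end{proof}

\begin{thm}\label{thm:main2}
Let $N$ be as in \eqref{theN}. If $H^G(-,K(I\otimes N))$ takes $\fin$-equivalences to weak equivalences, then so does $H^G(-,K(I\otimes(B\sot\cK)))$.
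\end{thm}
\begin{proof}
By Lemma \ref{lem:onto}, $\F_*(\St(P\sot B))=\F_*(I\otimes D)$ is a quotient of $\F_*(I\otimes D_c)$. The latter is zero by Corollary \ref{cor:compact}. Now apply Corollary \ref{cor:retract}.
\end{proof}

The two applications in \cite{ct} follow as they do there.

\begin{cor}
Let $G$ be as in Theorem \ref{thm:main1}.
\begin{itemize}
\item[i)] The $K$-theoretic Farrell-Jones conjecture holds for $G$ with coefficients in $I\otimes(B\sot\cK)$.
\item[ii)] For every separable $G$-$C^*$-algebra $\fA$,
\[
K_*((\fA\sot\cK)\rtimes G)\cong\Ktop_*(C^*_{\mathrm{red}}(G,\fA)).
\]
\end{itemize}
\end{cor}
\begin{proof}
The classifying space for the family of virtually cyclic subgroups maps to a point by a $\fin$-equivalence, which gives i). For ii), take $I=\Z$ and compare the algebraic and topological assembly maps for $\EG$. The first is an equivalence by Theorem \ref{thm:main1}. The second is the Baum-Connes map \cite[Corollary 8.4]{hp}, which is an equivalence by \cite[Theorem 1.1]{hk}. Their sources agree, because for finite $H$ the ring $(\fA\sot\cK)\rtimes H$ is a stable $C^*$-algebra, and algebraic and topological $K$-theory coincide on such algebras \cite[Theorem 10.9]{sw}.
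\end{proof}

\end{document}
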